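\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Conjugacy in Rearrangement Groups without Strand Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tarocchi's theorem that conjugacy is decidable in the rearrangement group of an expanding replacement system with reduction-confluent rules.
We also recover all of its applications, including the Basilica, Airplane, Vicsek and Bubble Bath groups and the groups $QV$, $QT$ and $QF$.
Away from the periodic part of a rearrangement, a conjugator can be chosen from a computable finite list.
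On the periodic part, conjugacy is an equivalence of finite graphs with a cyclic symmetry, which confluence allows us to decide by a bounded search.
\end{abstract}

\maketitle

\section*{Introduction}

Thompson's groups $F$, $T$ and $V$ act on the interval, the circle and the Cantor space by cutting them into dyadic pieces and reassembling these.
Belk and Forrest \cite{BF19} extended this construction to fractals that are built by repeatedly replacing the edges of a graph, and called the resulting groups \textit{rearrangement groups}.

The \textbf{conjugacy problem} asks for an algorithm that recognizes the conjugate pairs of elements of a group, and the \textbf{conjugacy search problem} asks for one that finds a conjugator for each such pair.
For $V$ the solution is due to Higman \cite{Hig74}.
For $F$ it is due to Guba and Sapir \cite{GS97}, who reduced conjugacy in a diagram group to the word problem in a semigroup.
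Belk and Matucci \cite{BM14} treated $F$, $T$ and $V$ together by means of \textit{strand diagrams}, and Tarocchi \cite{Tar23} (see also \cite{Tar24}) adapted these to rearrangement groups.
Our purpose is to give a simpler proof of his result, which we obtain as Theorems \ref{THM confluent} and \ref{THM examples}.

\begin{maintheorem}[Tarocchi]
The rearrangement group of an expanding replacement system with reduction-confluent rules has solvable conjugacy problem and conjugacy search problem.
Both problems are also solvable in:
\begin{itemize}
\item the Basilica, Rabbit, Vicsek, Bubble Bath and Airplane rearrangement groups;
\item the Higman-Thompson groups $V_{n,r}$ and, more generally, the topological full groups of one-sided subshifts of finite type whose replacement system is expanding;
\item the Houghton groups $H_n$ and the groups $QV$, $\tilde QV$, $QT$, $\tilde QT$ and $QF$.
\end{itemize}
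\end{maintheorem}

The proof in \cite{Tar23} builds a groupoid of labeled strand diagrams, closes the diagrams up, and rewrites them with three types of reductions modulo two types of similarities.
It then compares the results using graph cohomology and an analysis of how the labels change under shifts.
The later papers \cite{Tar25,Tar26} streamline this method for edge shifts and for symmetric diagram groups, where there are no adjacencies between edges to record.
We know of no other approach to the general statement.

We need none of this machinery, and work directly with the conjugator.
A pigeonhole argument splits the space into a part where a rearrangement has finite order and a part where a power of it flows from finitely many sources to finitely many sinks.
Near each sink or source a conjugator is determined, up to finitely many choices, by one integer.
The integers of a source and a sink joined by an orbit differ by at most $4$, and this leaves a finite list of candidates on the second part.
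On the first part we must decide whether two finite graphs with a cyclic symmetry have a common symmetric expansion, and confluence bounds the size of the graphs that have to be searched.
The price is that we get no diagrammatic invariant of conjugacy classes, and we make no claim about efficiency.

Several ingredients have precedents.
The splitting goes back to \cite{Hig74}.
Its description by sinks and sources comes from Brin's revealing pairs \cite{Bri04}, which were applied to conjugacy in $V$ in \cite{Sal10} and carried over to rearrangements in \cite{PT24}.
Our proof of it is the usual pumping argument for pushdown automata.
Our blocks play the role of the flow graph components of \cite{BBG13}, and recovering a conjugator from its behavior near a fixed point is the idea of the stair algorithm of \cite{KM12}.
Lemma \ref{LEM marks} is a version of Plump's covers \cite{Plu10}, and the exceptional case of Lemma \ref{LEM peak} resembles the role of short cyclic words in \cite{DDM12}.
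The use of commutative monoids in Subsection \ref{SUB nonconfluent} is taken from \cite{Tar25}.

One point about the hypothesis deserves mention.
As defined in \cite{Tar23}, reduction-confluence is a condition on \textit{all} colored graphs, and we will see that it forces the replacement graphs to be connected.
So the systems for the last two items of the Main Theorem do not satisfy it, although several of them are listed there as examples.
We treat them directly.
From \cite{Tar23} we use only definitions and the descriptions of the named groups by replacement systems.

\subsection*{Organization of the paper}

Section \ref{SEC groups} fixes the terminology.
Section \ref{SEC dynamics} reduces conjugacy, in every rearrangement group, to a problem about finite graphs.
Section \ref{SEC reductions} solves that problem for reduction-confluent rules.
Section \ref{SEC conjugacy} states the algorithm and goes through the examples.

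\section{Rearrangement Groups}
\label{SEC groups}

In this section we recall the definitions from \cite{BF19} and record how rearrangements are cut and glued.

\subsection{Replacement Systems}

Our graphs are finite and directed, have no isolated vertices, and may have loops and parallel edges.
Their edges are colored by a fixed finite set.

\begin{definition}
A set of \textbf{replacement rules} assigns to each color $c$ a \textbf{replacement graph} $R_c$ with two distinct vertices $\iota$ and $\tau$.
The other vertices of $R_c$ are called \textbf{inner}.
A \textbf{replacement system} is a set of rules together with a \textbf{base graph} $X_0$.
It is \textbf{expanding} if each $R_c$ has at least three vertices and two edges, and has no edge joining $\iota$ and $\tau$.
\end{definition}

To \textbf{expand} an edge of color $c$ is to substitute a copy of $R_c$ for it, with $\iota$ at its origin and $\tau$ at its terminus.
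An \textbf{expansion} of a graph is the result of finitely many such steps.
We fix an expanding replacement system, and expansions are of $X_0$ unless we say otherwise.

\subsection{Cells and Rearrangements}

An edge of an expansion has an \textbf{address} $e_0e_1\cdots e_n$, where $e_0$ is an edge of $X_0$ and $e_{i+1}$ is an edge of the replacement graph for the color of $e_i$.
The infinite addresses form a Cantor space $\Omega$.
We identify a finite address with the set of infinite addresses that extend it, and call it a \textbf{cell}.
Two cells are nested or disjoint, and the partitions of $\Omega$ into cells are exactly the edge sets of the expansions.

A map is \textbf{canonical} on a cell $e$ if it is given there by $e\omega\mapsto e'\omega$, for a cell $e'$ of the same color.
An isomorphism between two expansions, also called a \textbf{graph pair diagram}, induces a homeomorphism of $\Omega$ that is canonical on each edge.
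These homeomorphisms form the \textbf{rearrangement group} $G$.
In \cite{BF19} the diagrams act on the \textit{limit space}, a quotient of $\Omega$.
The group is the same, because in both settings two diagrams give the same map exactly when they have a common expansion \cite[Subsection 1.4]{BF19}.
Expanding its diagram shows that a rearrangement also acts on the vertices of all expansions.

\subsection{Partial Rearrangements}

A clopen set $U\subseteq\Omega$ is a union of edges of some expansion $E$.
Let $E|_U$ be the subgraph that they form, and let $\partial U$ be the set of vertices common to $E|_U$ and $E|_{\Omega\setminus U}$.
This finite set does not depend on $E$, since $\iota$ and $\tau$ are not isolated in any $R_c$.
A \textbf{partial rearrangement} $U\to U'$ is a map induced by an isomorphism $E|_U\to E'|_{U'}$ that takes $\partial U$ onto $\partial U'$.
For instance, any restriction of an element of $G$ to a clopen set is one.

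\begin{lemma}\label{LEM gluing}
\leavevmode
\begin{enumerate}
\item A partial rearrangement that is canonical on each edge of $E|_U$ is induced by an isomorphism defined on $E|_U$.
\item Partial rearrangements $U\to U'$ and $\Omega\setminus U\to\Omega\setminus U'$ that agree on $\partial U$ combine into an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is induced by an isomorphism on some expansion of $E|_U$.
Each endpoint of an edge $e$ is an endpoint of one of its children, in a position that depends only on the color of $e$.
So if the map is canonical on $e$ and respects the endpoints of its children, it respects those of $e$, and we conclude by induction.

(2) The domains of the two isomorphisms intersect exactly in $\partial U$, and their ranges exactly in $\partial U'$.
So their union is an isomorphism.
\end{proof}

Elements of $G$ are given to our algorithms as graph pair diagrams.
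We can compute products, inverses and images of clopen sets, and we can test whether two maps agree, or whether a map is canonical, on a given cell.
By part (1), we can also test whether a finite table of canonical maps defines a partial rearrangement.

\section{Dynamics and Conjugators}
\label{SEC dynamics}

This section does not use confluence.
We split $\Omega$ into a periodic and a non-periodic part (Subsection \ref{SUB poles}) and study a conjugator on each of them (Subsections \ref{SUB nonperiodic} and \ref{SUB periodic}).

\subsection{Sinks and Sources}
\label{SUB poles}

\begin{lemma}\label{LEM pumping}
Let $f\in G$ and $x\in\Omega$.
Some point $f^n(x)$ lies in a cell that is mapped canonically into itself by a nonzero power of $f$.
\end{lemma}

\begin{proof}
Choose $d$ such that $f$ and $f^{-1}$ are canonical on all cells of length at least $d$.
For $n\geq0$, let $s_n$ be the cell of length $d$ containing $f^n(x)$, and let $\delta_n$ be the amount by which $f^n$ lengthens the addresses of small cells containing $x$.

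If $(\delta_n)$ is bounded below, infinitely many of its terms are no larger than any later term.
Otherwise, infinitely many are no larger than any earlier term.
In both cases the pigeonhole principle gives $i<j$ such that $s_i=s_j$ and the minimum of $\delta_i,\dots,\delta_j$ is attained at $i$ or at $j$.

Suppose that it is attained at $i$.
By induction on $n=i,\dots,j$, the map $f^{n-i}$ sends $s_i$ canonically onto the cell of length $d+\delta_n-\delta_i\geq d$ containing $f^n(x)$.
For $n=j$ this cell lies in $s_j=s_i$.
If the minimum is attained at $j$, argue in the same way with $f^{-1}$, starting from $s_j$.
\end{proof}

A cell $a$ is \textbf{attracting} for $\alpha\in G$ if $\alpha$ maps it canonically onto a proper subcell $aw$.
The cells $\alpha^n(a)=aw^n$ then shrink to a fixed point, called a \textbf{sink}.
Its \textbf{basin} is the open set $\bigcup_n\alpha^{-n}(a)$ of points whose forward orbit converges to it.
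\textbf{Repelling} cells, \textbf{sources} and their basins are defined by replacing $\alpha$ with $\alpha^{-1}$.
Any $h\in G$ is canonical on $aw^n$ for large $n$, so it carries the sinks and sources of $\alpha$, with their basins, to those of $h\alpha h^{-1}$.

\begin{lemma}\label{LEM poles}
Given $f\in G$, one can compute an integer $m\geq1$, a partition $\Omega=\Pi\sqcup W$ into clopen sets, and finite sets of cells $\mathcal A$ and $\mathcal B$ such that, for $\alpha=f^m$:
\begin{enumerate}
\item $\alpha$ is the identity on $\Pi$;
\item the cells of $\mathcal A$ are attracting for $\alpha$, those of $\mathcal B$ are repelling, and all of them are pairwise disjoint;
\item $W=\bigcup_{a\in\mathcal A}\alpha^{-1}(a)\cup\bigcup_{b\in\mathcal B}\alpha(b)$.
\end{enumerate}
These properties persist if $m$ is replaced by a positive multiple.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM pumping} and compactness, $\Omega$ is covered by finitely many sets $f^{-n}(s)$, where $s$ is a cell mapped canonically into itself by a nonzero power of $f$.
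Let $m$ be a positive common multiple of the exponents.
Each $s$ is then fixed pointwise, attracting or repelling for $\alpha$.
As $f$ commutes with $\alpha$, each $f^{-n}(s)$ is fixed pointwise or lies in a basin.
Let $\Pi$ be the union of those that are fixed pointwise.
A basin is open and contains only one fixed point, so it misses $\Pi$.
Hence the complement $W$ is a finite union of basins.

Choose disjoint attracting or repelling cells around their sinks and sources.
By compactness, (3) holds after replacing $m$ by a multiple.
Passing to a further multiple only enlarges the sets in (3), and they stay in $W$.
Finally, conditions (1)--(3) are decidable, so an exhaustive search finds suitable data.
\end{proof}

We call the cells of $\mathcal A\cup\mathcal B$ the \textbf{poles} of $f$.
By (3), the only periodic points in $W$ are the sinks and sources in the poles.
So $\Pi$ is the interior of the set of periodic points of $f$, and in particular $\Pi$ and $W$ are $f$-invariant.

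Distinct sinks have disjoint basins, and so do distinct sources.
We say that $a\in\mathcal A$ and $b\in\mathcal B$ are \textbf{linked} if their basins meet.

\begin{lemma}\label{LEM linked}
Let $a\in\mathcal A$ and $b\in\mathcal B$.
For $n\leq0$, the set $\alpha^n(b)$ misses $a$.
For $n\geq3$, it meets $a$ if and only if $a$ and $b$ are linked.
\end{lemma}

\begin{proof}
For $n\leq0$ we have $\alpha^n(b)\subseteq b$.
If $\alpha^n(b)$ meets $a$ then the basins meet.
Conversely, a point in both basins is not the source, so its orbit contains a point $x\in b$ with $\alpha(x)\notin b$.
Being in the basin of $b$, the point $\alpha(x)$ lies in no other cell of $\mathcal B$ either.
By (3), $\alpha^3(x)$ lies in a cell of $\mathcal A$, which must be $a$.
So $\alpha^n(x)\in a$ for all $n\geq3$.
\end{proof}

Linking generates an equivalence relation on the poles, which is computable by Lemma \ref{LEM linked}.
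A \textbf{block} is the union of the basins of the poles in one class.
The blocks partition $W$, and each is the union of the sets in (3) that come from its own poles.
So they are clopen, $\alpha$-invariant and computable.
Since $f$ permutes the basins, it permutes the blocks.

\subsection{The Non-periodic Part}
\label{SUB nonperiodic}

Fix $f,g\in G$ and apply Lemma \ref{LEM poles} to both, with a common $m$.
We put $\alpha=f^m$ and $\beta=g^m$, and use primes for the sets attached to $g$.
A \textbf{conjugator} is an $h\in G$ with $hf=gh$.
It takes $\Pi$ to $\Pi'$ and $W$ to $W'$.

\begin{proposition}\label{PROP list}
One can compute a finite list $\mathcal L$ of partial rearrangements $\varphi\colon W\to W'$ with $\varphi f=g\varphi$ such that, if $f$ and $g$ are conjugate, some conjugator restricts to a member of $\mathcal L$.
\end{proposition}

\begin{proof}
Let $h$ be a conjugator and let $a\in\mathcal A$.
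Then $h$ takes the sink in $a$ to the sink in some $a'\in\mathcal A'$.
Write $\beta(a')=a'w$.
For large $n$, the map $h$ sends $\alpha^n(a)$ canonically onto a cell $a'w^ju=\beta^j(a'u)$, where $u$ is a prefix of $w$.
Since $h\alpha^n=\beta^nh$, it follows that $\beta^{n-j}h$ maps $a$ canonically onto $a'u$.
The cells $b\in\mathcal B$ behave symmetrically.
So for every pole $t$ there is an integer $k(t)$ with
\[
h|_t=\beta^{k(t)}\theta_t ,
\]
where $\theta_t$ is a canonical map and
\[
\beta(a')\subseteq\theta_a(a)\subseteq a',\qquad
\beta^{-1}(b')\subseteq\theta_b(b)\subseteq b'.
\]
There are finitely many possibilities for the maps $\theta_t$, so it remains to bound the $k(t)$.

Suppose that $a$ and $b$ are linked, so that $a'$ and $b'$ are too, and put $\kappa=k(b)-k(a)$.
Since $\alpha^3(b)$ meets $a$, applying $h$ shows that $\beta^{\kappa+3}(b')$ meets $a'$.
Since $b$ misses $a$, the set $\beta^{\kappa-2}(b')$ misses $a'$.
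Lemma \ref{LEM linked} gives $\kappa+3\geq1$ and $\kappa-2\leq2$, whence
\begin{equation}\label{EQ four}
|k(a)-k(b)|\leq4 .
\end{equation}

Choose one block $U$ from each $f$-orbit of blocks and one pole $t_U\subseteq U$.
Let $\widehat U=\bigcup_{0\leq i<m}f^i(U)$, which is $f$-invariant.
Compute $M\geq1$ such that $\alpha^M$ fixes each of the finite sets $\partial\widehat U$ pointwise.
By Lemma \ref{LEM gluing}, the map $z_U$ that equals $\alpha^M$ on $\widehat U$ and the identity elsewhere belongs to $G$, and it commutes with $f$.
Replacing $h$ by the conjugator $hz_U$ adds $M$ to $k(t)$ for the poles in $\widehat U$ and changes nothing outside $\widehat U$.
We may therefore assume that $0\leq k(t_U)<M$ for every chosen $U$.
By \eqref{EQ four}, every pole $t$ in a chosen block then satisfies $|k(t)|\leq M+4|\mathcal A\cup\mathcal B|$.

This leaves a computable finite set of possibilities for $h$ on these poles.
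The sets $f^i(t)$, for $t$ one of these poles and $-m\leq i<2m$, cover $W$, and $h=g^ihf^{-i}$.
So each possibility determines at most one map on $W$.
Let $\mathcal L$ consist of those that are partial rearrangements $\varphi\colon W\to W'$ with $\varphi f=g\varphi$.
\end{proof}

\subsection{The Periodic Part}
\label{SUB periodic}

Let $H=\mathbb Z/m\mathbb Z$.

\begin{definition}\label{DEF equivalent}
A \textbf{marked graph} is a graph with a set of distinguished vertices, its \textbf{marks}.
Isomorphisms between graphs with the same marks are required to fix each mark.
An \textbf{$H$-graph} is a marked graph with an action of $H$ by graph automorphisms that permute the marks.
Isomorphisms of $H$-graphs are also required to be equivariant.

An \textbf{$H$-expansion} is obtained by repeatedly expanding whole orbits of edges, with the action extended by $\sigma(eu)=\sigma(e)u$.
Two $H$-graphs with the same marks are \textbf{equivalent} if they have isomorphic $H$-expansions.
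\end{definition}

This relation is transitive, since any two $H$-expansions of an $H$-graph have a common one.

Consider the cells in $\Pi$ on which $f,f^2,\dots,f^m$ are all canonical.
They include all small cells in $\Pi$, and $f$ permutes them because $f^m$ is the identity there.
The maximal ones thus form an $f$-invariant partition of $\Pi$.
By Lemma \ref{LEM gluing} they are the edges of an $H$-graph $\Delta_f$, on which $1\in H$ acts as $f$.
We take $\partial\Pi=\partial W$ as its marks, and we define $\Delta_g$ likewise.

\begin{theorem}\label{THM reduction}
The elements $f$ and $g$ are conjugate if and only if, for some $\varphi\in\mathcal L$, the $H$-graphs $\Delta_f$ and $\Delta_g$ are equivalent when their marks are identified by $\varphi$.
\end{theorem}

\begin{proof}
An isomorphism between $H$-expansions of $\Delta_f$ and $\Delta_g$ induces a partial rearrangement $\Pi\to\Pi'$ that intertwines $f$ and $g$.
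If it agrees with $\varphi$ on the marks, the two maps combine into a conjugator by Lemma \ref{LEM gluing}.

Conversely, let $h$ be a conjugator with $h|_W\in\mathcal L$.
Consider the cells that lie in an edge of $\Delta_f$ and are mapped canonically by $h$ into an edge of $\Delta_g$.
They include all small cells in $\Pi$, and $f$ permutes them because $hf=gh$.
So the maximal ones form an $H$-expansion of $\Delta_f$.
By Lemma \ref{LEM gluing}, $h$ maps it isomorphically onto an $H$-expansion of $\Delta_g$.
\end{proof}

\section{Reductions of Graphs with Symmetry}
\label{SEC reductions}

Confluence concerns plain graphs, whereas Theorem \ref{THM reduction} involves marks and a symmetry.
We add the marks in Subsection \ref{SUB marks} and the symmetry in Subsection \ref{SUB symmetric}.

\subsection{Reduction-confluent Rules}

A \textbf{redex} of color $c$ in a graph is a copy $A$ of $R_c$, possibly with $\iota$ and $\tau$ identified, that contains every edge incident to one of its inner vertices.
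The images of $\iota$ and $\tau$ are the \textbf{ends} of $A$.
To \textbf{reduce} $A$ is to replace it by an edge of color $c$ from $\iota$ to $\tau$.
In a marked graph we also require the inner vertices of a redex to be unmarked.
If two redexes share no edge, then no inner vertex of one belongs to the other, so the two reductions commute.

\begin{definition}
The rules are \textbf{reduction-confluent} if, for every graph and any two redexes in it, the results of the two reductions can be made isomorphic by further reductions.
\end{definition}

Reductions decrease the number of edges, so by Newman's lemma \cite{New42} this is the same as the confluence assumed in \cite{Tar23}.
We allow the definition to be read with either, both or neither of the following conventions.
The first is used in \cite{Tar23}, and the second will bring the Airplane under the general theorem.
\begin{itemize}
\item[(U)] Some colors $c$ for which $R_c$ has an automorphism exchanging $\iota$ and $\tau$ are declared \textbf{undirected}.
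Isomorphisms, and copies of replacement graphs, may then reverse edges of these colors.
\item[(L)] If $X_0$ and the $R_c$ have no loops, so that no expansion has any, redexes are required to have two distinct ends.
\end{itemize}
Under (U), the action of $H$ still preserves directions.
Reversing an orbit of undirected edges does not change the equivalence class of an $H$-graph, because expanding that orbit before and after gives isomorphic results.
So the conventions do not affect Definition \ref{DEF equivalent}.

For the rest of this section the rules are reduction-confluent.

\subsection{Marks and Overlaps}
\label{SUB marks}

\begin{lemma}\label{LEM marks}
The results of two reductions of a marked graph can be made isomorphic, as marked graphs, by further reductions.
\end{lemma}

\begin{proof}
Let $N$ exceed the number of edges of the graph and of every $R_c$.
Join the $i$-th mark $v_i$ to a new vertex $v_i^*$ by $iN$ parallel edges.
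These vertices have too many edges to be inner in a redex.
So the new edges lie in no redex, as they would have to join $\iota$ and $\tau$.
The reductions of the enlarged graph are therefore exactly those of the marked graph.
After any sequence of reductions, $\{v_i,v_i^*\}$ is the only pair joined by exactly $iN$ edges, and only $v_i$ has other edges.
Hence the isomorphism provided by confluence fixes each $v_i$.
\end{proof}

View graphs as topological spaces.
The \textbf{pieces} of $R_c$, or of a redex, are the connected components left after deleting its ends.
Two redexes are \textbf{twins} if they share an edge and no end of either is an inner vertex of the other.

\begin{lemma}\label{LEM twins}
\leavevmode
\begin{enumerate}
\item Each piece of $R_c$ is attached to both $\iota$ and $\tau$.
In particular, $R_c$ is connected.
\item Twins have the same color and the same ends, in the same order unless the color is undirected.
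\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (2) for twins $A$ and $B$ that each have two distinct ends.
Apply Lemma \ref{LEM marks} to $A\cup B$ with the ends marked.
The edges $e_A$ and $e_B$ created by the two reductions join distinct marks, so they never lie in a redex.
Hence some reduction of the graph obtained by reducing $A$ has an edge with the color and the ends of $e_B$.
Apart from $e_A$, that graph has fewer edges than $B$, so no edge of the color of $B$ can ever be created in it.
No edge of $B$ joins the ends of $B$, so the edge in question is $e_A$.

Now suppose that a piece $Q$ of $R_c$ is not attached to, say, $\tau$.
Gluing two copies of $R_c$ along $Q\cup\{\iota\}$ gives twins with different sets of ends, contrary to what we just proved.
This shows (1).
In particular $R_c$ has no loop at $\iota$ or $\tau$, so every edge of a redex has an inner endpoint.
The argument for (2) therefore also applies when ends coincide.
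\end{proof}

\begin{lemma}\label{LEM overlap}
Two redexes that share an edge are twins, or one contains the other, or each has an end that is an inner vertex of the other.
\end{lemma}

\begin{proof}
In the remaining case, an end of $A$ is inner in $B$ and no end of $B$ is inner in $A$.
Every piece of $A$ is attached to that end by Lemma \ref{LEM twins}, so it meets the open set obtained from $B$ by deleting its ends.
The piece is connected and avoids the ends of $B$, so it lies in $B$.
Thus $A\subseteq B$.
\end{proof}

\subsection{Symmetric Reductions}
\label{SUB symmetric}

A redex $A$ in an $H$-graph $\Delta$ is an \textbf{$H$-redex} if every $\sigma\in H$ either fixes $A$ pointwise or moves it to a redex sharing no edge with $A$.
Write $HA$ for the union of its translates.
Reducing all of them is an \textbf{$H$-reduction}, and we denote the result by $\Delta_A$.
This is the inverse of expanding an orbit of edges.
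So two $H$-graphs are equivalent exactly when they are joined by a \textbf{chain} of $H$-reductions and their inverses, with graphs taken up to isomorphism.
(Under (L) we only need to compare graphs without loops.)

\begin{lemma}\label{LEM peak}
Let $A$ and $B$ be $H$-redexes of $\Delta$.
Then $\Delta_A$ and $\Delta_B$ can be made isomorphic by further $H$-reductions, or else $HA\cup HB$ is a union of connected components of $\Delta$.
\end{lemma}

\begin{proof}
If $HA$ and $HB$ share no edge, the two $H$-reductions commute.
Otherwise we may assume that $A$ and $B$ share an edge.
They then have the same stabilizer $S$, namely the stabilizer of that edge.

\textit{Case 1: $B$ shares edges with no other translate of $A$.}
Then $A\cup B$ is fixed pointwise by $S$ and shares no edge with $\sigma(A\cup B)$ for $\sigma\notin S$.
Mark the vertices of $A\cup B$ that are inner in neither $A$ nor $B$.
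The others are unmarked in $\Delta$ and have all their edges in $A\cup B$.
Apply Lemma \ref{LEM marks} to $A\cup B$ and copy the resulting reductions and isomorphism to all its translates.

\textit{Case 2: some translate of $A$, say $A$ itself, is a twin of $B$.}
By Lemma \ref{LEM twins}, the two $H$-reductions create the same orbit of edges, and there is an isomorphism $A\to B$ fixing the ends.
It extends to an equivariant isomorphism $\theta\colon HA\to HB$ that fixes the set $Z$ of all translates of the ends pointwise.
Let $\mathcal P_A$ and $\mathcal P_B$ be the sets of pieces of the translates of $A$ and of $B$.
Both consist of components of $\Delta\setminus Z$, and $\theta$ maps the first bijectively to the second.
Apply $\theta$ repeatedly to each piece in $\mathcal P_A\setminus\mathcal P_B$ until it leaves $\mathcal P_A$.
This identifies $\mathcal P_A\setminus\mathcal P_B$ with $\mathcal P_B\setminus\mathcal P_A$, equivariantly and fixing $Z$.
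The graphs $\Delta_A$ and $\Delta_B$ differ only in which of these two sets they retain, so they are isomorphic.

\textit{Case 3: $B$ shares edges with $A$ and with $\sigma A$, where $\sigma\notin S$, and is a twin of neither.}
If $B\subseteq A$ then $A$ shares an edge with $\sigma A$, and if $A\subseteq B$ then $B$ shares an edge with $\sigma B$.
Both are impossible, and in the same way $B$ and $\sigma A$ are not nested.
By Lemma \ref{LEM overlap}, $B$ has an end that is inner in $A$ and one that is inner in $\sigma A$.
These two vertices are distinct, so they are the two ends of $B$.
Likewise, one end of $A$ is inner in $B$ and the other is inner in $\sigma^{-1}B$.
So every vertex of $HA\cup HB$ is inner in a translate of $A$ or $B$, and has all its edges in $HA\cup HB$.
\end{proof}

\begin{proposition}\label{PROP decidable}
For reduction-confluent rules, equivalence of $H$-graphs is decidable, uniformly in $m$.
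\end{proposition}

\begin{proof}
The $R_c$ are connected, so expansions and reductions preserve the set of connected components.
By trying all pairings of the orbits of components, we may assume that $H$ is transitive on the components of the two given $H$-graphs $\Delta$ and $\Delta'$.
The same then holds for every graph in a chain between them.
Let $r$ be the largest number of edges of an $R_c$, and let $K$ be the maximum of $2rm$ and the numbers of edges of $\Delta$ and $\Delta'$.

If $\Delta$ and $\Delta'$ are equivalent, choose a chain between them whose maximal number of edges is as small as possible and is attained as few times as possible.
Suppose that this maximum exceeds $K$, and let $\Gamma$ be a term that attains it.
Its two neighbors are $H$-reductions $\Gamma_A$ and $\Gamma_B$.
The invariant subgraph $HA\cup HB$ has at most $2rm$ edges, so it is not all of $\Gamma$, and by transitivity it is not a union of components.
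By Lemma \ref{LEM peak} we can bypass $\Gamma$ through smaller graphs, which contradicts the choice of the chain.

So it suffices to look for a chain among the finitely many $H$-graphs with the given marks and at most $K$ edges.
\end{proof}

\section{Solving the Conjugacy Problem}
\label{SEC conjugacy}

We now assemble the algorithm and apply it to the groups in the Main Theorem.
Their replacement systems, which we recall as needed, are those of \cite[Section 1]{Tar23}.

\subsection{The Algorithm}

\begin{theorem}\label{THM confluent}
If the rules of an expanding replacement system are reduction-confluent, its rearrangement group has solvable conjugacy problem and conjugacy search problem.
\end{theorem}

\begin{proof}
Given $f$ and $g$, compute the list $\mathcal L$ of Proposition \ref{PROP list} and the $H$-graphs $\Delta_f$ and $\Delta_g$.
For each $\varphi\in\mathcal L$, test their equivalence using Proposition \ref{PROP decidable}.
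By Theorem \ref{THM reduction}, this decides whether $f$ and $g$ are conjugate.
If they are, enumerate graph pair diagrams $h$ until $hf=gh$.
\end{proof}

\subsection{Examples of Reduction-confluent Rules}
\label{SUB confluent examples}

Redexes that share no edge commute.
So the following rules are reduction-confluent because, in each of them, two redexes that share an edge have isomorphic reductions.

\subsubsection*{The groups $F$ and $T$, the Basilica and the Rabbits}
The replacement graph is $\iota\to x\to\tau$ with $k\geq0$ loops at $x$.
A redex is determined by its inner vertex, so different redexes sharing an edge have adjacent inner vertices $x\to y$.
Either reduction contracts this edge and erases $k$ loops.

\subsubsection*{The Vicsek family}
The replacement graph is $\iota\to p\leftarrow x\to\tau$ with $k\geq1$ further edges from $x$ to leaves.
Two redexes with the same $x$ and $p$ differ by a permutation of leaves.
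Omitting $k$ leaves at $x$ and at $x'$, the other overlaps are
\[
u\to p\leftarrow x\to p'\leftarrow v,\qquad
u\leftarrow x\to p\leftarrow x'\to v,\qquad
u\leftarrow x\to p\leftarrow x'\to p'\leftarrow v,
\]
where the last path may close up into a cycle through $x,p,x',p'$.
In each case both reductions shorten the alternating path or cycle by two edges, with isomorphic results.

\subsubsection*{The Bubble Bath}
The replacement graph is $\iota\leftarrow x\rightleftarrows y\to\tau$, and we use (U).
Either inner vertex determines the \textit{bubble} $\{x,y\}$, and hence the redex up to reversal.
So different redexes sharing an edge have disjoint bubbles joined by that edge.
Either reduction leaves one bubble in place of the two.

\subsubsection*{The Airplane}
The blue replacement graph is $\iota\leftarrow x\rightleftarrows y\to\tau$, with a red $2$-cycle and blue outer edges.
The red one is a red path $\iota\to x\to\tau$ with a blue edge from $x$ to a leaf.
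There are no loops in the system, so we may use (L), and we declare blue undirected.
Two blue redexes overlap as in the Bubble Bath.
Two red redexes overlap as in the Basilica, with the blue edge in place of the loop.
Finally, the red edges of a blue redex lie on a red $2$-cycle and its blue edges touch that cycle.
By (L), no inner vertex of a red redex lies on a red $2$-cycle, so redexes of different colors share no edge.

\subsection{Rules with Disconnected Replacement Graphs}
\label{SUB nonconfluent}

The remaining systems have disconnected replacement graphs, so by Lemma \ref{LEM twins} they are not reduction-confluent.
Theorem \ref{THM reduction} still applies, and we only have to decide the equivalence of $\Delta_f$ and $\Delta_g$.

\subsubsection*{Higman-Thompson groups and subshifts of finite type}
Here $X_0$ and the $R_c$ consist of pairwise disjoint edges, and so does every expansion.
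There are no marks, and an $H$-graph is determined by its number of orbits of edges of each color $c$ and each length $n\mid m$.
Two such graphs are equivalent exactly when they represent the same element of the commutative monoid with generators $x_{c,n}$ and relations
\[
x_{c,n}=\sum_{e\text{ an edge of }R_c}x_{\operatorname{color}(e),\,n}.
\]
The word problem for finitely presented commutative monoids is uniformly solvable \cite{MM82}, so equivalence is decidable.

\subsubsection*{The Houghton groups, $QV$ and $\tilde QV$}
These systems are of the previous kind except for one color, black.
Its replacement graph consists of two black directed paths from $\iota$ to $\tau$, of lengths $2$ and $3$.
In $X_0$ and in the other replacement graphs, black edges are isolated.

An isomorphism between two expansions of a black edge preserves addresses (compare \cite[Example 2.5]{BF19}).
Indeed, it fixes $\iota$ and $\tau$, the only vertices with no incoming and no outgoing edges, respectively.
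If the edge has been expanded, the graph consists of two branches from $\iota$ to $\tau$.
One branch has exactly one vertex separating $\iota$ from $\tau$, and the other has exactly two.
So the expansions of the five edges are each preserved, and we conclude by induction.

Consequently, rearrangements permute the isolated black edges canonically.
Thus $\Pi$ contains or misses each of them, $\Delta_f$ does not subdivide them, and expanding them never helps to establish an equivalence.
We may therefore use the monoid above with the black relations omitted.

\subsubsection*{The groups $QF$, $QT$ and $\tilde QT$}
Black edges are as before, and again we never expand them.
The only other color is blue, whose replacement graph is a blue path $\iota\to x\to\tau$ together with an isolated black edge.
So $\Delta_f$ consists of a blue $H$-graph, which carries the marks, and of isolated black edges.

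Let $\nu_n$ be the number of black orbits of edges of length $n$ minus the number of blue ones.
Expanding a blue orbit does not change $\nu_n$.
Hence equivalent graphs have the same $\nu_n$ for all $n\mid m$, and their blue parts are equivalent under the rule for $F$.
Conversely, suppose that these two conditions hold.
We can expand until the blue parts are isomorphic, and then the equality of the $\nu_n$ makes the black parts isomorphic too.
Both conditions are decidable, the second by Proposition \ref{PROP decidable}.

\medskip

In each of these cases the algorithm of Theorem \ref{THM confluent} goes through with the new test for equivalence.
Together with Subsection \ref{SUB confluent examples}, this proves the rest of the Main Theorem.

\begin{theorem}\label{THM examples}
All the groups listed in the Main Theorem have solvable conjugacy problem and conjugacy search problem.\qed
\end{theorem}

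\end{document}
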